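\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
{\renewcommand\theinnerrestated{#1}\innerrestated}{\endinnerrestated}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb F}
\newcommand{\Mn}{M_{\langle n\rangle}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\uQ}{\underline{\mathbf Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\supp}{supp}

\title{On the sparse subrank of matrix multiplication}
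\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix multiplication, Subrank, Slice rank, Ruzsa--Szemer\'edi theorem}

\begin{document}

\begin{abstract}
We show that linear substitutions with $O(n^2)$ nonzero coefficients can extract only $o(n^2)$ independent scalar products from a product of two $n\times n$ matrices, over any field. This was known for substitutions that only set variables to zero, where it is equivalent to the Ruzsa--Szemer\'edi theorem. We deduce it from an extension of the triangle removal lemma to all such substitutions. As an application, the exact and the nondeterministic quantum communication complexity of the three-player Exactly-$n$ problem are unbounded. The case of dense substitutions remains open.
\end{abstract}

\maketitle

\section{Introduction and overview of results}

The subrank of a bilinear map is the number of independent scalar multiplications that one evaluation of the map can perform. In algebraic complexity theory it measures how useful the map is as a resource. In quantum information theory it measures the GHZ-type entanglement that can be extracted exactly from a tripartite state.

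Let $\Mn$ be the tensor of $n\times n$ matrix multiplication. Its \emph{border} subrank, in which limits are allowed, is $\lceil 3n^2/4\rceil$. The lower bound is due to Strassen \cite{Str}, and the upper bound to Kopparty, Moshkovitz and Zuiddam \cite{KMZ}. For the subrank $\Q(\Mn)$ itself even the order of magnitude is unknown. One has
\[
n^2e^{-O(\sqrt{\log n})}\leq \Q(\Mn)\leq \lceil 3n^2/4\rceil,
\]
where the lower bound comes from Behrend's progression-free sets \cite{Beh}. The basic problem is to decide whether $\Q(\Mn)=o(n^2)$.

Alman and B{\l}asiok \cite{AB} proved the bound $o(n^2)$ when the only operation allowed is to set variables to zero, and showed that this case is equivalent to the Ruzsa--Szemer\'edi problem \cite{RS}. Their argument concerns the triangles of a graph. It does not apply once a substitution may involve two matrix entries, since the contributions of different triangles can then cancel.

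Informally, a substitution is \emph{sparse} if it has $O(n^2)$ nonzero coefficients (see Definition \ref{sizedef}). Their positions and values are arbitrary. We prove the following.
\begin{itemize}
\item A sparse restriction of $\Mn$ with $o(n^3)$ nonzero entries has slice rank $o(n^2)$ (Theorem \ref{removal}). The triangle removal lemma is a special case.
\item Sparse restrictions of $\Mn$, and sparse degenerations of bounded order, yield only $o(n^2)$ independent products (Theorem \ref{subrank}).
\item A dense partial Latin square is never the support of a bounded sum of functions $f(a,b)g(b,c)h(c,a)$. Hence the lower bound of Chandra, Furst and Lipton for three-player Exactly-$n$ extends to nondeterministic quantum protocols (Theorem \ref{latin}).
\end{itemize}

This settles the problem for sparse substitutions. It does not prove that $\Q(\Mn)=o(n^2)$, because sparsity is used essentially. We discuss what is left in \S\ref{remarks}, and show in \S\ref{examples} that two natural strengthenings of the theorems are false.

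\section{Definitions and notation}

Let $\FF$ be any field, and write $[n]=\{1,\dots,n\}$. A \emph{tensor} is a function $T\colon I_1\times I_2\times I_3\to\FF$ on a product of finite sets, and $\supp T$ is the set where it is nonzero. A \emph{matching} is a set of triples any two of which differ in all three coordinates. The \emph{unit tensor} $\langle r\rangle$ on $[r]^3$ is $1$ when $i=j=k$ and $0$ otherwise. We write $E_{ab}$ for a matrix unit and $\mathbf 1[\,\cdot\,]$ for an indicator. Probabilities and densities refer to uniform measures.

\begin{definition}\label{sizedef}
Let $(X_i)_{i\in I_1}$, $(Y_j)_{j\in I_2}$, $(Z_k)_{k\in I_3}$ be finite families of $n\times n$ matrices. Their \emph{size} is the total number of nonzero entries in all the matrices.
\begin{enumerate}
\item If the entries lie in $\FF$, the tensor $T(i,j,k)=\tr(X_iY_jZ_k)$ is a \emph{restriction} of $\Mn$. It is a \emph{zeroing out} if each family consists of distinct matrix units.
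\item If the entries lie in $\FF[t]$ and $\tr(X_iY_jZ_k)\equiv t^hT(i,j,k)\pmod{t^{h+1}}$, then $T$ is a \emph{degeneration of order $h$} of $\Mn$. A restriction is a degeneration of order $0$.
\end{enumerate}
The \emph{subrank} $\Q(\Mn)$ is the largest $r$ for which $\langle r\rangle$ is a restriction of $\Mn$. Allowing degenerations of any order gives the \emph{border subrank} $\uQ(\Mn)$. Allowing only restrictions of size at most $Cn^2$ gives the \emph{sparse subrank} $\Q_C(\Mn)$.
\end{definition}

A zeroing out has size at most $3n^2$. Thus for $C\geq 3$, the construction recalled in the introduction (see \cite{AB}) gives
\[
n^2e^{-O(\sqrt{\log n})}\leq \Q_C(\Mn)\leq \Q(\Mn)\leq \uQ(\Mn).
\]

\begin{definition}[\cite{TaoBlog}]
The \emph{slice rank} $\SR(T)$ is the least number of terms in an expression of $T$ as a sum of functions of the forms $f(i)g(j,k)$, $f(j)g(i,k)$ and $f(k)g(i,j)$.
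\end{definition}

Slice rank is subadditive, and $\SR(\langle r\rangle)=r$ over every field \cite{TaoBlog}. Every point of $\supp T$ shares a coordinate with a member of any given maximal matching in $\supp T$. Therefore
\begin{equation}\label{cover}
\supp T\text{ contains a matching of cardinality at least }\SR(T)/3.
\end{equation}

\section{Statements of the main theorems}

\begin{theorem}\label{removal}
For all $C,\eps>0$ there is $\delta>0$ such that the following holds for every field and every $n$. If $T$ is a restriction of $\Mn$ of size at most $Cn^2$ and $|\supp T|\leq\delta n^3$, then $\SR(T)\leq\eps n^2$.
\end{theorem}

For the proof see \S\ref{removalpf}. Theorem \ref{removal} is the main technical result, and the next two are deduced from it.

\begin{theorem}\label{subrank}
For all $C,\eps>0$ and $h\geq 0$ there is $n_0$ such that the following holds for every field and every $n\geq n_0$. If $\langle r\rangle$ is a degeneration of $\Mn$ of order $h$ and size at most $Cn^2$, then $r\leq\eps n^2$. In particular, $\Q_C(\Mn)=o(n^2)$ for each fixed $C$.
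\end{theorem}

A \emph{partial Latin square} is a set $L\subset[n]^3$ in which two distinct elements agree in at most one coordinate. In the associated number-on-the-forehead problem, three players see $(a,b)$, $(b,c)$ and $(c,a)$, and must decide whether $(a,b,c)\in L$. The case $L=\{a+b+c=n\}$ is called \emph{Exactly-$n$}. Its deterministic complexity is unbounded \cite{CFL}, as is that of every sequence of full Latin squares of growing order \cite{LPS}.

A quantum protocol is \emph{nondeterministic} for $L$ if its acceptance probability is positive on $L$ and zero elsewhere. Exact protocols are a special case. We use the model of \cite{LSS,VNYN} without prior entanglement.

\begin{theorem}\label{latin}
For all $K\geq 1$ and $\eps>0$ there is $n_0$ such that the following holds for every field and every $n\geq n_0$. If the support of
\[
\Phi(a,b,c)=\sum_{t=1}^K f_t(a,b)\,g_t(b,c)\,h_t(c,a)
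\]
is a partial Latin square $L\subset[n]^3$, then $|L|\leq\eps n^2$.

Consequently, for partial Latin squares with $\Omega(n^2)$ elements, including Exactly-$n$, the nondeterministic quantum communication complexity tends to infinity with $n$.
\end{theorem}

The deductions of Theorems \ref{subrank} and \ref{latin} are in \S\ref{subrankpf} and \S\ref{latinpf}.

\section{Remarks on the unrestricted problem}\label{remarks}

Upper bounds on subrank usually come from parameters such as slice rank or geometric rank \cite{KMZ}, which cannot increase under degeneration. Such a parameter is at least $\lceil 3n^2/4\rceil$ on $\Mn$, so evaluating it cannot give Theorem \ref{subrank}. Our proof uses instead that almost all entries of $T$ are exactly zero. The resulting $\delta$ can be computed from the constants in the triangle removal lemma, but it is extremely small and we do not estimate it.

The substitution $(X,Y,Z)\mapsto(PXR^{-1},RYS^{-1},SZP^{-1})$, with $P,R,S$ invertible, preserves $\tr(XYZ)$. So Theorem \ref{subrank} has the following consequence.

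\begin{observation}
Suppose that $\langle r\rangle$, with $r\geq\eps n^2$, is a restriction of $\Mn$ for a fixed $\eps>0$ and infinitely many $n$. Then the average number of nonzero entries of the matrices $X_i,Y_i,Z_i$ tends to infinity, however the three bases of $\FF^n$ are chosen.
\end{observation}

The following would be a natural next step towards the full problem.

\begin{question}
If $\langle r\rangle$ is a restriction of $\Mn$ by matrices of bounded rank, must $r=o(n^2)$?
\end{question}

\section{Examples of sparse restrictions and degenerations}\label{examples}

\begin{example}[Graphs]
A zeroing out of $\Mn$ is a tripartite graph, and $\supp T$ is its set of triangles. For $N>n$, the weights $a-Nb$, $Nb-N^2c$, $N^2c-a$ are injective on the three edge sets and sum to zero on each triangle. Hence $\supp T$ is an antichain in a product of linear orders. By \cite{ST}, $\SR(T)$ is then the least number of edges meeting every triangle. In this case Theorem \ref{removal} is exactly the triangle removal lemma.
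\end{example}

\begin{example}[Repeated matrices]
Take a zeroing out to $\langle r\rangle$ with $r\geq n^2e^{-O(\sqrt{\log n})}$, and list each matrix $b=\lfloor n^2/r\rfloor$ times. The new restriction has size at most $3n^2$ and $b^3r=o(n^3)$ nonzero entries. Its support contains a matching of cardinality $br\geq n^2/2$. So in Theorem \ref{removal} one cannot conclude that $T$ vanishes after deleting $\eps n^2$ of the matrices.
\end{example}

\begin{example}[Strassen's degeneration \cite{Str}]\label{strassen}
Let $n=2q+1$ and index rows and columns by $-q,\dots,q$. For each $p=(a,b,c)$ with $a+b+c=0$, put
\[
X_p=t^{a^2+2ab}E_{ab},\qquad Y_p=t^{b^2+2bc}E_{bc},\qquad Z_p=t^{c^2+2ca}E_{ca}.
\]
A triangle $(a,b,c)$ contributes $t^{(a+b+c)^2}$. After clearing denominators, this is a degeneration to $\langle\lceil 3n^2/4\rceil\rangle$ of size at most $3n^2$. So Theorem \ref{subrank} is false without a bound on the order.
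\end{example}

\begin{example}[Cancellation]
Over $\mathbb Q$, write $\prod_{j=1}^{K-1}(y-2^{j^2})=\sum_{l=0}^{K-1}c_ly^l$. Take the block diagonal sum of the matrices of Example \ref{strassen} at $t=2^l$ for $0\leq l<K$, and multiply the $l$-th block of $X_p$ by $c_l$. This is a restriction of $M_{\langle Kn\rangle}$ with at most $K$ nonzero entries in each matrix. All triangles with $0<|a+b+c|<K$ cancel, while those with $a+b+c=0$ survive. Thus $\supp T$ cannot be read off from the supports of the matrices.
\end{example}

\section{Proofs of the main theorems}

We first recall the triangle removal lemma. We then adapt it to bounded sums of products (Proposition \ref{sums}), which handles cancellation among triangles that always occur together. The proof of Theorem \ref{removal} shows that the cancellation in any sparse restriction can be reduced to this kind.

\subsection{Review of triangle removal}

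We use the tripartite form stated in \cite[Theorem 1.1]{TaoHyp}.

\begin{lemma}[Ruzsa--Szemer\'edi \cite{RS}]\label{trl}
For every $\eps>0$ there is $\delta>0$ with the following property. If a tripartite graph on finite nonempty sets $V_1,V_2,V_3$ has at most $\delta|V_1||V_2||V_3|$ triangles, then it can be made triangle-free by deleting at most $\eps|V_i||V_j|$ edges between each pair $V_i,V_j$.
\end{lemma}

\subsection{Removal for sums of products}\label{sumspf}

Let $\Omega=\Omega_1\times\dots\times\Omega_6$ be a product of finite nonempty sets, and let
\[
\cE=\big\{\{1,2,4\},\ \{2,3,5\},\ \{1,3,6\}\big\}.
\]
Coordinates $1,2,3$ are the vertices of a triangle, and each of $4,5,6$ belongs to just one of its sides. For $e\in\cE$, put $\Omega_e=\prod_{i\in e}\Omega_i$ and let $\xi_e$ be the projection of $\xi\in\Omega$.

A \emph{system} is a triple $G=(G_e)_{e\in\cE}$ with $G_e\subset\Omega_e$. We write
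\[
[G]=\{\xi\in\Omega:\xi_e\in G_e\text{ for all }e\in\cE\}.
\]
An \emph{$\eps$-trimming} of $G$ is obtained by deleting at most $\eps|\Omega_e|$ points from each $G_e$. For $\cD\subset\cE$, a function $\Phi\colon\Omega\to\FF$ has \emph{$\cD$-length at most $K$} if
\[
\Phi(\xi)=\sum_{t=1}^Kc_t\prod_{e\in\cD}f_{t,e}(\xi_e)
\]
for some scalars $c_t$ and functions $f_{t,e}\colon\Omega_e\to\FF$.

\begin{proposition}\label{sums}
For all $\cD\subset\cE$, $K\geq1$ and $\eps>0$ there is $\delta_{\cD}(K,\eps)\in(0,1]$ with the following property, for all $\FF$ and $\Omega$. If $\Phi$ has $\cD$-length at most $K$, and $G$ is a system with
\[
\Pr\big(\xi\in[G],\ \Phi(\xi)\neq0\big)\leq\delta_{\cD}(K,\eps),
\]
then $\Phi$ vanishes on $[G']$ for some $\eps$-trimming $G'$ of $G$.
\end{proposition}

Over a fixed finite field this follows from Lemma \ref{trl} by treating the values of the $f_{t,e}$ as colors. Related results are due to Petrov \cite{Pet}, for measurable functions with values in a compact space, and to Sudakov and Tomon \cite{SuT}, for hypergraphs defined by polynomials in vertex coordinates. We give a direct proof of the form we need.

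\begin{proof}
We use induction on $|\cD|$.

If $\cD=\emptyset$, then $\Phi$ is constant, and we may assume that it is nonzero. Join $\xi_1\in\Omega_1$ to $\xi_2\in\Omega_2$ if $(\xi_1,\xi_2,\xi_4)\in G_{\{1,2,4\}}$ for at least an $\eps/2$ fraction of the $\xi_4$. Define the other two bipartite graphs in the same way. The resulting tripartite graph has triangle density at most $(2/\eps)^3\Pr(\xi\in[G])$. If this is small enough, Lemma \ref{trl} with $\eps/2$ gives a triangle-free subgraph. Keep the points of each $G_e$ that lie over an edge of this subgraph. This is an $\eps$-trimming with $[G']=\emptyset$.

Now let $e\in\cD$ and $\cD'=\cD\setminus\{e\}$. Write $\xi=(a,b)$, where $a=\xi_e$ and $b$ consists of the other three coordinates. Then
\[
\Phi(a,b)=f(a)\cdot g(a,b),
\]
where $f=(f_{t,e})_t$ and $g=(c_t\prod_{e'\in\cD'}f_{t,e'})_t$ take values in $\FF^K$. Put $M_0=1$, and for $\rho=0,\dots,K-1$ define in turn
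\[
\eps_\rho=\frac{\eps}{2^{K+1}KM_\rho},\qquad
\eta_\rho=\delta_{\cD'}(K!,\eps_\rho),\qquad
m_\rho=\Big\lceil\frac{4K}{\eps\eta_\rho}\Big\rceil,\qquad
M_{\rho+1}=M_\rho m_\rho.
\]
Let $\delta_{\cD}(K,\eps)=\min\{1,\eps/(4\sum_\rho m_\rho)\}$.

Choose lists $S_0,\dots,S_{K-1}$ of independent random values of $b$, where $S_\rho$ has length $m_\rho$. For each $a\in\Omega_e$ run the following procedure, starting at stage $0$. At stage $\rho$ we have $b_0\in S_0,\dots,b_{\rho-1}\in S_{\rho-1}$ such that $(a,b_l)\in[G]$ and the vectors $g(a,b_l)$ are linearly independent. Let $L$ be their span, and put
\[
B=\{b:(a,b)\in[G],\ g(a,b)\notin L\}.
\]
If $\rho=K$, or if $B$ has density at most $\eta_\rho$, stop with output $(b_0,\dots,b_{\rho-1})$. Otherwise let $b_\rho$ be the first member of $S_\rho$ that lies in $B$, and go to stage $\rho+1$. If there is no such member, the procedure fails.

The list $S_\rho$ is independent of $B$, so the probability of failure at stage $\rho$ is at most $(1-\eta_\rho)^{m_\rho}\leq 1/(\eta_\rho m_\rho)\leq\eps/(4K)$. Call $a$ \emph{bad} if the procedure fails, or if some listed $b$ has $(a,b)\in[G]$ and $\Phi(a,b)\neq0$. The expected density of bad points is at most
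\[
\eps/4+\delta_{\cD}(K,\eps)\sum_\rho m_\rho\leq\eps/2.
\]
Fix lists for which this density is at most $\eps/2$.

For $\rho<K$ there are at most $M_\rho$ possible outputs $\sigma=(b_0,\dots,b_{\rho-1})$. Let $G^\sigma$ be obtained from $G$ by keeping in $G_e$ only the points that are not bad and have output $\sigma$. Let $\Psi(a,b)$ be a maximal minor of the $K\times(\rho+1)$ matrix
\[
\big(g(a,b_0),\ \dots,\ g(a,b_{\rho-1}),\ g(a,b)\big).
\]
With $b_l$ fixed, each entry of $g(a,b_l)$ is a scalar times a product, over $e'\in\cD'$, of functions of $\xi_{e\cap e'}$. These are in particular functions of $\xi_{e'}$. Expanding the determinant shows that $\Psi$ has $\cD'$-length at most $K!$.

If $(a,b)\in[G^\sigma]$ and $\Psi(a,b)\neq0$, then $b$ lies in the set $B$ at which the procedure stopped for $a$. This event therefore has probability at most $\eta_\rho$. By induction, $\Psi$ vanishes on $[H]$ for some $\eps_\rho$-trimming $H$ of $G^\sigma$.

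Form $G'$ by deleting from $G$ the bad points, together with all points deleted in these trimmings, for all $\sigma$ and all of the at most $2^K$ minors. The density deleted from each set is at most
\[
\eps/2+\sum_{\rho<K}M_\rho2^K\eps_\rho=\eps.
\]
Let $(a,b)\in[G']$, and let $(b_0,\dots,b_{\rho-1})$ be the output for $a$. Then $g(a,b)$ lies in the span of the $g(a,b_l)$. This is automatic for $\rho=K$, and for $\rho<K$ it holds because all the minors vanish. Since $a$ is not bad, $f(a)\cdot g(a,b_l)=0$ for each $l$. Hence $\Phi(a,b)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{removal}}\label{removalpf}

For convenience, here is the theorem again.

\begin{restated}{\ref{removal}}
For all $C,\eps>0$ there is $\delta>0$ such that the following holds for every field and every $n$. If $T$ is a restriction of $\Mn$ of size at most $Cn^2$ and $|\supp T|\leq\delta n^3$, then $\SR(T)\leq\eps n^2$.
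\end{restated}

Step 2 below uses color-coding \cite{AYZ}. The passage to a homogeneous subfamily in Step 3 is in the spirit of F\"uredi's method \cite{Fur}.

\begin{proof}
We may assume $C\geq1$ and $\eps\leq1$. Put
\[
s=\lceil4C/\eps\rceil,\qquad m=2s,\qquad \kappa=\frac{\eps}{12}\,m^{-3m}\,3^{-3m^2}.
\]
For an integer $D\geq1$ and $0<\lambda\leq1$, put
\[
\Delta(D,\lambda)=\delta_{\cE}\Big(m^3,\frac{\lambda}{10Dm^3}\Big),\qquad
\theta_D(\lambda)=\frac{\Delta(D,\lambda)}{6m}.
\]
Let $\Lambda_D$ consist of $\kappa$ and its first $3m^2$ iterates under $\theta_D$. Define $D_0=s$ and $D_{l+1}=\lceil2CD_l/\min\Lambda_{D_l}\rceil$. Finally, let $\delta$ be the minimum of $m^{-3}$ and the numbers $\Delta(D_l,\lambda)/2$, for $0\leq l<s$ and $\lambda\in\Lambda_{D_l}$. It depends only on $C$ and $\eps$.

Suppose that $T(i,j,k)=\tr(X_iY_jZ_k)$ satisfies the hypotheses and that $\SR(T)>\eps n^2$. Then $T\neq0$, so $\delta n^3\geq1$ and $n\geq m$.

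\medskip
\noindent\emph{Step 1: light and heavy positions.}
Replacing one matrix by zero does not enlarge $\supp T$, and lowers $\SR(T)$ by at most one. Do this for every matrix with more than $s$ nonzero entries. There are at most $Cn^2/s\leq\eps n^2/4$ of them.

Each of the three families has $n^2$ entry positions, and we regard these $3n^2$ positions as distinct. The \emph{degree} of a position is the number of matrices in its family that are now nonzero there. The degrees sum to at most $Cn^2$. Hence for some $l<s$, the degrees lying in $(D_l,D_{l+1}]$ sum to at most $\eps n^2/4$. Put $D=D_l$ and $D'=D_{l+1}$.

Call a position \emph{light} if its degree is at most $D$, and \emph{heavy} if its degree exceeds $D'$. These labels are fixed from now on. Replace by zero every matrix that is nonzero at a position of neither kind. This affects at most $\eps n^2/4$ matrices. We keep the name $T$ for the resulting tensor, so that $|\supp T|\leq\delta n^3$ and $\SR(T)>\eps n^2/2$.

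Split each matrix into its light and heavy parts, $X_i=X_i^\circ+X_i^\bullet$ and so on. Put $T^\circ(i,j,k)=\tr(X_i^\circ Y_j^\circ Z_k^\circ)$. Then
\[
(T-T^\circ)(i,j,k)=\tr(X_i^\bullet Y_jZ_k)+\tr(X_i^\circ Y_j^\bullet Z_k)+\tr(X_i^\circ Y_j^\circ Z_k^\bullet).
\]
Each heavy position contributes a term of slice rank at most one to the right side, and there are at most $Cn^2/D'\leq\eps n^2/4$ heavy positions. So $\SR(T^\circ)>\eps n^2/4$. By \eqref{cover}, $\supp T^\circ$ contains a matching $P$ with $|P|\geq\eps n^2/12$.

For $p=(i,j,k)\in P$, write $X_p=X_i$, $Y_p=Y_j$, $Z_p=Z_k$. Write $T(p,p',p'')=\tr(X_pY_{p'}Z_{p''})$, and likewise for $T^\circ$. Since $P$ is a matching, we have:
\begin{enumerate}
\item[(a)] $T(p,p',p'')\neq0$ for at most $\delta n^3$ triples in $P^3$;
\item[(b)] at each light position, the corresponding matrix of $p$ is nonzero for at most $D$ elements $p\in P$;
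\item[(c)] $T^\circ(p,p,p)\neq0$ for all $p\in P$.
\end{enumerate}
These properties pass to subsets of $P$. We will contradict (c).

\medskip
\noindent\emph{Step 2: a common format.}
For $p\in P$, choose sets $U(p),V(p),W(p)\subset[n]$, each with exactly $m$ elements, such that $X_p$, $Y_p$ and $Z_p$ are supported on $U(p)\times V(p)$, $V(p)\times W(p)$ and $W(p)\times U(p)$. This is possible because each matrix has at most $s$ nonzero entries and $2s=m\leq n$.

Color three copies of $[n]$, one for each of $U,V,W$, independently at random with colors in $[m]$. For a given $p$, each of its three sets receives all $m$ colors with probability at least $m^{-3m}$. Fix a coloring for which this happens for at least this fraction of $P$, and discard the other elements.

Let $u_\alpha(p)$, $v_\beta(p)$, $w_\gamma(p)$ be the elements of $U(p)$, $V(p)$, $W(p)$ of colors $\alpha$, $\beta$, $\gamma$. Put
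\[
x_p(\alpha,\beta)=(X_p)_{u_\alpha(p),v_\beta(p)},\quad
y_p(\beta,\gamma)=(Y_p)_{v_\beta(p),w_\gamma(p)},\quad
z_p(\gamma,\alpha)=(Z_p)_{w_\gamma(p),u_\alpha(p)}.
\]
A common element of $U(p)$ and $U(p'')$ has the same color in both, and similarly for $V$ and $W$. Hence
\begin{multline}\label{expand}
T(p,p',p'')=\sum_{\alpha,\beta,\gamma\in[m]}x_p(\alpha,\beta)\,y_{p'}(\beta,\gamma)\,z_{p''}(\gamma,\alpha)\\
\times\mathbf 1[u_\alpha(p)=u_\alpha(p'')]\;\mathbf 1[v_\beta(p)=v_\beta(p')]\;\mathbf 1[w_\gamma(p')=w_\gamma(p'')].
\end{multline}

Each of the $3m^2$ entries of $x_p,y_p,z_p$ is zero, or nonzero at a light position, or nonzero at a heavy position. By the pigeonhole principle, we may pass to a subset with $|P|\geq\kappa n^2$ on which these alternatives do not depend on $p$. Accordingly, we call each entry \emph{zero}, \emph{light} or \emph{heavy}.

For $\tau=(\alpha,\beta,\gamma)\in[m]^3$, put
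\[
a_\tau(p)=x_p(\alpha,\beta)\,y_p(\beta,\gamma)\,z_p(\gamma,\alpha),
\]
and call $\tau$ \emph{light} if all three of these entries are light. Then
\begin{equation}\label{diag}
T^\circ(p,p,p)=\sum_{\tau\text{ light}}a_\tau(p).
\end{equation}

\medskip
\noindent\emph{Step 3: dependence between labels.}
Start with $\lambda=\kappa$. Suppose that some $u_{\alpha'}$ is not a function of $u_\alpha$ on $P$, but is a function of $u_\alpha$ on a subset with at least $\theta_D(\lambda)n^2$ elements. Then replace $P$ by this subset and $\lambda$ by $\theta_D(\lambda)$. Do the same for pairs $v_\beta,v_{\beta'}$ and $w_\gamma,w_{\gamma'}$, and repeat as long as possible.

A functional dependence persists on subsets, so there are at most $3m^2$ replacements. At the end $\lambda\in\Lambda_D$ and $|P|\geq\lambda n^2$, and we have:
\begin{enumerate}
\item[(d)] if $u_{\alpha'}$ is not a function of $u_\alpha$ on $P$, then every subset of $P$ on which it is one has fewer than $\theta_D(\lambda)n^2$ elements; likewise for $v$ and $w$.
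\end{enumerate}

Write $(\alpha',\beta',\gamma')\preceq(\alpha,\beta,\gamma)$ if, on $P$, the label $u_{\alpha'}$ is a function of $u_\alpha$, $v_{\beta'}$ is a function of $v_\beta$, and $w_{\gamma'}$ is a function of $w_\gamma$. This is a preorder on $[m]^3$. We claim that
\begin{equation}\label{up}
\text{if $\tau$ is light and $\tau\preceq\tau'$, then $\tau'$ is light or $a_{\tau'}=0$ on $P$.}
\end{equation}
Otherwise one of the three entries belonging to $\tau'=(\alpha',\beta',\gamma')$ is heavy, say $x_p(\alpha',\beta')$. Then $(u_{\alpha'},v_{\beta'})$ takes at most $Cn^2/D'$ values on $P$. So does $(u_\alpha,v_\beta)$, where $\tau=(\alpha,\beta,\gamma)$, because it is a function of that pair. By (b), each value of $(u_\alpha,v_\beta)$ is taken at most $D$ times. Thus $|P|\leq CDn^2/D'\leq\lambda n^2/2$, a contradiction. This proves \eqref{up}.

\medskip
\noindent\emph{Step 4: the sum below a triple vanishes.}
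Let $\tau=(\alpha,\beta,\gamma)\preceq\tau_0=(\alpha_0,\beta_0,\gamma_0)$, where $\tau_0$ is light. We show that
\begin{equation}\label{down}
\sum_{\tau'\preceq\tau}a_{\tau'}(p)=0
\quad\text{for all but at most }\frac{9\lambda n^2}{10m^3}\text{ elements }p\in P.
\end{equation}
To do so, we sample triples in $P^3$ whose $\tau$-labels agree, and apply Proposition \ref{sums}.

Choose maps $\phi,\psi,\chi\colon[n]\to[n]$ such that $u_\alpha=\phi\circ u_{\alpha_0}$, $v_\beta=\psi\circ v_{\beta_0}$ and $w_\gamma=\chi\circ w_{\gamma_0}$ on $P$. Let $\Sigma_\phi$ be the set of sections of $\phi$, that is, of maps $\sigma\colon\phi([n])\to[n]$ with $\phi\circ\sigma=\mathrm{id}$. Define $\Sigma_\psi$ and $\Sigma_\chi$ similarly. Put
\begin{gather*}
\Omega_1=\Omega_2=\Omega_3=[n],\\
\Omega_4=\Sigma_\phi\times\Sigma_\psi\times[D],\qquad
\Omega_5=\Sigma_\psi\times\Sigma_\chi\times[D],\qquad
\Omega_6=\Sigma_\chi\times\Sigma_\phi\times[D].
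\end{gather*}

Fix a linear order on $P$. Given $\xi_1$, $\xi_2$ and $\xi_4=(\sigma,\sigma',d)$, let $\mathbf i$ be the $d$-th element, if there is one, of
\[
\big\{p\in P:\ u_{\alpha_0}(p)=\sigma(\phi(\xi_1)),\ \ v_{\beta_0}(p)=\sigma'(\psi(\xi_2))\big\}.
\]
This set has at most $D$ elements by (b), since $\tau_0$ is light. In the same way, define $\mathbf j$ from $(\xi_2,\xi_3,\xi_5)$ using $(v_{\beta_0},w_{\gamma_0})$, and $\mathbf k$ from $(\xi_3,\xi_1,\xi_6)$ using $(w_{\gamma_0},u_{\alpha_0})$. Let $G$ be the system formed by the domains of $\mathbf i,\mathbf j,\mathbf k$.

For $p\in P$, the event $\mathbf i=p$ says that
\begin{equation}\label{event}
\phi(\xi_1)=u_\alpha(p),\quad \psi(\xi_2)=v_\beta(p),\quad
\sigma(u_\alpha(p))=u_{\alpha_0}(p),\quad \sigma'(v_\beta(p))=v_{\beta_0}(p),
\end{equation}
and that $d$ has one prescribed value. If the fiber $\phi^{-1}(u_\alpha(p))$ has $N$ elements, the first and third conditions have probabilities $N/n$ and $1/N$. The same applies to $\psi$. So $\{\mathbf i=p\}$ is a product subset of $\Omega_1\times\Omega_2\times\Omega_4$ of density exactly $1/(Dn^2)$. The corresponding statements hold for $\mathbf j$ and $\mathbf k$.

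On $[G]$ define
\[
\Phi(\xi)=\sum_{(\alpha',\beta',\gamma')\preceq\tau}
x_{\mathbf i}(\alpha',\beta')\,y_{\mathbf j}(\beta',\gamma')\,z_{\mathbf k}(\gamma',\alpha').
\]
Extending each factor by zero gives a function on $\Omega$ of $\cE$-length at most $m^3$. By \eqref{event} and its analogues, on $[G]$ we have
\[
u_\alpha(\mathbf i)=u_\alpha(\mathbf k),\qquad
v_\beta(\mathbf i)=v_\beta(\mathbf j),\qquad
w_\gamma(\mathbf j)=w_\gamma(\mathbf k).
\]
The same equalities then hold for all labels that are functions of $u_\alpha$, $v_\beta$, $w_\gamma$ respectively. Call an equality $u_{\alpha'}(\mathbf i)=u_{\alpha'}(\mathbf k)$ \emph{accidental} if $u_{\alpha'}$ is not a function of $u_\alpha$ on $P$, and similarly for $v$ and $w$. By \eqref{expand},
\begin{equation}\label{agree}
\Phi(\xi)=T(\mathbf i,\mathbf j,\mathbf k)\quad\text{if $\xi\in[G]$ and no accidental equality holds.}
\end{equation}

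We bound the probability of an accidental equality for $u_{\alpha'}$. For $u\in\phi([n])$, let $N_u=|\phi^{-1}(u)|$ and
\[
R_u=\max_{u'\in[n]}\big|\{p\in P:u_\alpha(p)=u,\ u_{\alpha'}(p)=u'\}\big|.
\]
Taking a maximizing set for each $u$ gives a subset of $P$ on which $u_{\alpha'}$ is a function of $u_\alpha$. So $\sum_uR_u<\theta_D(\lambda)n^2$ by (d). Condition on $\xi_1,\xi_3,\xi_6$, which determine $\mathbf k$, and let $u=\phi(\xi_1)$. Each $p$ with $u_\alpha(p)=u$ then equals $\mathbf i$ with probability $1/(DnN_u)$, and no other $p$ can occur. Averaging over $\xi_1$, the probability that $\mathbf i,\mathbf k$ are defined and $u_{\alpha'}(\mathbf i)=u_{\alpha'}(\mathbf k)$ is at most
\[
\sum_u\frac{N_u}{n}\cdot\frac{R_u}{DnN_u}\leq\theta_D(\lambda).
\]
The same bound holds for each of the at most $3m$ possible accidental equalities.

Next, $(\mathbf i,\mathbf j,\mathbf k)$ equals any given triple with probability at most $n^{-3}$. Indeed, this event prescribes $u=\phi(\xi_1)$ and the values at $u$ of two independent sections of $\phi$. That has probability at most $(N_u/n)N_u^{-2}\leq1/n$. There are analogous, independent conditions for $\psi$ and $\chi$. Combining this with (a) and \eqref{agree} gives
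\[
\Pr\big(\xi\in[G],\ \Phi(\xi)\neq0\big)\leq\delta+3m\,\theta_D(\lambda)\leq\Delta(D,\lambda).
\]
By Proposition \ref{sums}, $\Phi$ vanishes on $[G']$ for an $\eps'$-trimming $G'$ of $G$, where $\eps'=\lambda/(10Dm^3)$.

The sets $\{\mathbf i=p\}$ are disjoint and have density $1/(Dn^2)$. So at most $3D\eps'n^2$ of them lose a third or more of their points in the trimming. The same holds for $\mathbf j$ and $\mathbf k$. Hence for all but $9D\eps'n^2$ elements $p$, each of the three sets loses less than a third.

For such a $p$, the set $\{\xi:\mathbf i=\mathbf j=\mathbf k=p\}$ is a nonempty product of subsets of the six factors. Its three projections are exactly $\{\mathbf i=p\}$, $\{\mathbf j=p\}$ and $\{\mathbf k=p\}$, and a uniform point projects uniformly onto each. By the union bound, the set contains a point $\xi\in[G']$. At this point
\[
0=\Phi(\xi)=\sum_{\tau'\preceq\tau}a_{\tau'}(p),
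\]
which proves \eqref{down}.

\medskip
\noindent\emph{Step 5: conclusion.}
Let $\mathcal I\subset[m]^3$ be the set of $\tau$ such that $\tau\preceq\tau_0$ for some light $\tau_0$. Since $|\mathcal I|\leq m^3$ and $|P|\geq\lambda n^2$, some $p\in P$ satisfies the equation in \eqref{down} for every $\tau\in\mathcal I$. Fix it.

Call $\tau$ and $\tau'$ equivalent if $\tau\preceq\tau'\preceq\tau$. The equivalence classes contained in $\mathcal I$ form a finite partially ordered set, and $\mathcal I$ is closed downward. By \eqref{down}, the sum of $a_\tau(p)$ over any such class together with all classes below it is zero. Induction from the minimal classes shows that the sum over each single class is zero.

Now add up the classes that contain a light triple. By \eqref{up}, each member of these classes is light or contributes zero. So the right side of \eqref{diag} vanishes, which contradicts (c).
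\end{proof}

\subsection{Proof of Theorem \ref{subrank}}\label{subrankpf}

\begin{restated}{\ref{subrank}}
For all $C,\eps>0$ and $h\geq 0$ there is $n_0$ such that the following holds for every field and every $n\geq n_0$. If $\langle r\rangle$ is a degeneration of $\Mn$ of order $h$ and size at most $Cn^2$, then $r\leq\eps n^2$. In particular, $\Q_C(\Mn)=o(n^2)$ for each fixed $C$.
\end{restated}

\begin{proof}
Write $X_i=\sum_at^aX_{i,a}$, and similarly for $Y_j$ and $Z_k$. There are $H=\binom{h+2}{2}$ triples of nonnegative integers with $a+b+c=h$. Form block diagonal matrices of order $N=Hn$, with one block for each triple:
\[
\widetilde X_i=\bigoplus_{a+b+c=h}X_{i,a},\qquad
\widetilde Y_j=\bigoplus_{a+b+c=h}Y_{j,b},\qquad
\widetilde Z_k=\bigoplus_{a+b+c=h}Z_{k,c}.
\]
Then $\tr(\widetilde X_i\widetilde Y_j\widetilde Z_k)$ is the coefficient of $t^h$ in $\tr(X_iY_jZ_k)$. So $\langle r\rangle$ is a restriction of $M_{\langle N\rangle}$ of size at most $HCn^2\leq CN^2$.

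Every $X_i$ is nonzero, so $|\supp\langle r\rangle|=r\leq CN^2$. Let $\delta$ be given by Theorem \ref{removal} for $C$ and $\eps/H^2$. If $n\geq C/\delta$, then $r\leq\delta N^3$, and therefore $r=\SR(\langle r\rangle)\leq\eps N^2/H^2=\eps n^2$.
\end{proof}

\subsection{Proof of Theorem \ref{latin}}\label{latinpf}

\begin{restated}{\ref{latin}}
For all $K\geq 1$ and $\eps>0$ there is $n_0$ such that the following holds for every field and every $n\geq n_0$. If the support of $\Phi(a,b,c)=\sum_{t=1}^K f_t(a,b)g_t(b,c)h_t(c,a)$ is a partial Latin square $L\subset[n]^3$, then $|L|\leq\eps n^2$.

Consequently, for partial Latin squares with $\Omega(n^2)$ elements, including Exactly-$n$, the nondeterministic quantum communication complexity tends to infinity with $n$.
\end{restated}

\begin{proof}
For $p=(a,b,c)\in L$, define matrices of order $Kn$ by
\[
X_p=\frac1{\Phi(p)}\bigoplus_{t=1}^Kf_t(a,b)E_{ab},\qquad
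Y_p=\bigoplus_{t=1}^Kg_t(b,c)E_{bc},\qquad
Z_p=\bigoplus_{t=1}^Kh_t(c,a)E_{ca}.
\]
Let $p'=(a',b',c')$ and $p''=(a'',b'',c'')$ also lie in $L$. The trace $\tr(X_pY_{p'}Z_{p''})$ is zero unless $b=b'$, $c'=c''$ and $a''=a$. In that case it equals $\Phi(a,b,c')/\Phi(p)$. If this is nonzero, then $(a,b,c')$ lies in $L$ and shares two coordinates with each of $p,p',p''$. So $p=p'=p''$ and the trace is $1$.

Thus $\langle|L|\rangle$ is a restriction of $M_{\langle Kn\rangle}$ of size at most $3K|L|\leq3(Kn)^2$. The first assertion follows from Theorem \ref{subrank}, applied with $C=3$, $h=0$ and $\eps/K^2$.

For the second assertion we use the following fact from \cite{LSS}, in the form stated in \cite[\S2]{VNYN}. The final state of an $\ell$-qubit protocol without prior entanglement can be written as
\[
\sum_{\mu\in\{0,1\}^\ell}A_\mu(a,b)\otimes B_\mu(b,c)\otimes C_\mu(c,a)\otimes|\mu_\ell\rangle,
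\]
where the three vectors lie in the players' private spaces and the last qubit is the output. The acceptance probability is therefore
\[
\sum_{\mu,\nu:\ \mu_\ell=\nu_\ell=1}
\langle A_\mu(a,b),A_\nu(a,b)\rangle\,
\langle B_\mu(b,c),B_\nu(b,c)\rangle\,
\langle C_\mu(c,a),C_\nu(c,a)\rangle.
\]
This has the form of $\Phi$ over $\mathbb C$, with $K\leq4^\ell$. For a nondeterministic protocol its support is $L$. So for each fixed $\ell$ and $\eps$, no such protocol exists when $|L|>\eps n^2$ and $n$ is large. Exactly-$n$ is covered because it has $|L|=\binom{n-1}{2}$.
\end{proof}

\end{document}
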